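# Graded Steinberg algebras by block matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ara, Hazrat, Li and Sims proved that the Steinberg algebra of a skew-product groupoid is a smash product, and that its modules are the graded modules of the original algebra. We give a short proof by showing that both algebras are the same ring of block matrices and that graded modules are its column vectors. We also give elementary proofs of their main applications. In particular, we compute the graded monoid of the Leavitt path algebra of an arbitrary graph, together with its invariant order-ideals, without Bergman's machinery.

## 1. The theorem and what is new

Let $R$ be a commutative unital ring and $\Gamma$ a discrete group with identity $\varepsilon$. Let $\mathcal G$ be an ample Hausdorff groupoid with domain and range maps $d,r$, and let $c:\mathcal G\to\Gamma$ be a continuous cocycle. Put $\mathcal G_\gamma=c^{-1}(\gamma)$.

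The *Steinberg algebra* $A_R(\mathcal G)$ [St] consists of the locally constant, compactly supported functions $\mathcal G\to R$, with product
$$(ab)(z)=\sum_{xy=z}a(x)b(y).$$
Its component of degree $\gamma$ consists of the functions supported in $\mathcal G_\gamma$.

The *skew product* $\mathcal G\times_c\Gamma$ is the space $\mathcal G\times\Gamma$ with composition $(x,c(y)\beta)(y,\beta)=(xy,\beta)$. It is graded by $(x,\beta)\mapsto c(x)$.

For a $\Gamma$-graded ring $A$, the *smash product* is $A\#\Gamma=\bigoplus_{\beta\in\Gamma}Ap_\beta$, with
$$(ap_\alpha)(bp_\beta)=ab_{\alpha\beta^{-1}}p_\beta,\qquad \deg(ap_\beta)=\deg a .$$
It has automorphisms $S^\sigma(ap_\beta)=ap_{\beta\sigma}$ for $\sigma\in\Gamma$.

The ring $A$ has *graded local units* if every finite subset lies in $uAu$ for some idempotent $u\in A_\varepsilon$. In $A_R(\mathcal G)$ one can take $u=1_V$ for a large compact open $V\subseteq\mathcal G^{(0)}$. Modules are left modules, and $M$ is *unital* if $AM=M$. The *shift* of a graded module is given by $M(\sigma)_\gamma=M_{\gamma\sigma}$.

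**Theorem 1** ([AHLS, Theorem 3.4 and Proposition 2.5]).

(a) *There is an isomorphism of graded $R$-algebras $A_R(\mathcal G\times_c\Gamma)\cong A_R(\mathcal G)\#\Gamma$ sending $1_{U\times\{\beta\}}$ to $1_Up_\beta$ for every compact open bisection $U$.*

(b) *If $A$ has graded local units, the category of unital graded $A$-modules is isomorphic to the category of unital $A\#\Gamma$-modules. The shift by $\sigma$ corresponds to twisting the action by $S^\sigma$.*

*Consequently, the categories of unital graded $A_R(\mathcal G)$-modules and unital $A_R(\mathcal G\times_c\Gamma)$-modules are isomorphic, compatibly with shifts.*

### Earlier work

The proof of (a) in [AHLS] uses the presentation of Steinberg algebras by generators and relations [CFST]. It decomposes arbitrary homogeneous bisections, verifies three relations, and proves surjectivity and injectivity separately. Cordeiro [Co, §5] generalised (a) to algebras of sections of semigroupoid bundles, so working with functions is not itself new.

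Part (b) goes back to Cohen and Montgomery [CM] and Beattie [Be] for unital rings. Later treatments with local units appear in [Pr] and [AC]. The matrix form of a smash product is classical; see Quinn [Q].

### What is new

The contribution is the proofs, not the statements. We cut the skew product according to the sheets in which an arrow starts *and* ends. Convolution is then matrix multiplication, and both parts of Theorem 1 follow from one multiplication rule. No convolution sum needs rearranging, and the maps are bijective by construction.

Section 2 is the complete proof of Theorem 1 and uses only the definitions above. Sections 3–5 reprove the other principal results of [AHLS], where the saving in prerequisites is larger.

| Result in [AHLS] | Used there | Used here |
|---|---|---|
| Main theorem (3.4, 2.5) | Presentation theorem, disjoint decompositions, two preparatory lemmas | Rule (1) below |
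| Graded monoid and order-ideals (5.7 for the standard grading, 5.8, 5.11) | The Ara–Goodearl theorem [AG], which rests on Bergman's work; desingularisation; a confluence lemma | One family of matrix units |
| Annihilators (7.11) | Graded uniqueness theorem, an exact sequence of Steinberg algebras | Evaluation of one coefficient |

We do not reprove [AHLS, Proposition 5.7] for arbitrary edge weights. Its trivial-weight case is the ungraded theorem of [AG], which we never use.

## 2. Proof of the main theorem

For a graded ring $A$, let $\widehat A$ be the ring of $\Gamma\times\Gamma$ matrices with finitely many nonzero entries whose $(\alpha,\beta)$ entry lies in $A_{\alpha\beta^{-1}}$. Write $[a]_{\alpha,\beta}$ for the matrix with the single entry $a$ in position $(\alpha,\beta)$, and give it degree $\alpha\beta^{-1}$. Then
$$[a]_{\alpha,\beta}\,[b]_{\beta',\gamma}=\delta_{\beta,\beta'}\,[ab]_{\alpha,\gamma}.\tag{1}$$

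**The algebra of the skew product is $\widehat A$, for $A=A_R(\mathcal G)$.** The arrows from the sheet $\mathcal G^{(0)}\times\{\beta\}$ to the sheet $\mathcal G^{(0)}\times\{\alpha\}$ form the clopen block $\mathcal G_{\alpha\beta^{-1}}\times\{\beta\}$. These blocks partition $\mathcal G\times_c\Gamma$, and a compact set meets only finitely many of them. So an element of $A_R(\mathcal G\times_c\Gamma)$, listed block by block, is exactly an element of $\widehat A$.

Arrows in the blocks $(\alpha,\beta)$ and $(\beta',\gamma)$ never compose if $\beta\ne\beta'$. If $\beta=\beta'$, they compose exactly as in $\mathcal G$, and the product lies in the block $(\alpha,\gamma)$. Thus convolution is (1).

**The smash product is $\widehat A$.** We have $A\#\Gamma=\bigoplus_{\alpha,\beta}A_{\alpha\beta^{-1}}p_\beta$. Identify $ap_\beta$ with $[a]_{\alpha,\beta}$ for $a\in A_{\alpha\beta^{-1}}$. If $b\in A_{\beta'\gamma^{-1}}$, then $b_{\beta\gamma^{-1}}=\delta_{\beta,\beta'}b$. Thus the smash product rule is (1).

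Both identifications are $R$-linear and preserve degrees. Together they send the copy of a function $a$ on $\mathcal G\times\{\beta\}$ to $ap_\beta$. This proves (a).

**Graded modules are columns.** A unital graded module $M=\bigoplus M_\beta$, viewed as a space of column vectors, is an $\widehat A$-module:
$$[a]_{\alpha,\beta}\,m=a\,m_\beta,\qquad M_\alpha=[A_\varepsilon]_{\alpha,\alpha}M.\tag{2}$$
The second equation follows from local units, and shows that this module is unital.

Conversely, let $M$ be a unital $\widehat A$-module, and define $M_\alpha$ by (2). For a suitable local unit $u$ we have $[a]_{\alpha,\beta}=[u]_{\alpha,\alpha}[a]_{\alpha,\beta}$. Hence $[a]_{\alpha,\beta}$ maps $M$ into $M_\alpha$, and so $M=\sum M_\alpha$. By (1), it kills $M_{\beta'}$ for $\beta'\neq\beta$. The sum is direct, since any given element of $M_\alpha$ is fixed by some $[u]_{\alpha,\alpha}$, which kills the other summands. The first equation in (2), read from right to left, now defines a unital graded action of $A$, associative by (1).

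The two constructions are mutually inverse, because (2) determines each structure from the other. By (2), an additive map is $\widehat A$-linear exactly when it is $A$-linear and preserves degrees. Finally, $[a]_{\alpha,\beta}$ acts on $M(\sigma)$ as $[a]_{\alpha\sigma,\beta\sigma}=S^\sigma([a]_{\alpha,\beta})$ acts on $M$. This proves (b). ∎

## 3. Graded K-theory

Let $K$ be a field. A $K$-algebra is *matricial* if it is a finite product of full matrix algebras over $K$. It is *locally matricial* if every finite subset lies in a matricial subalgebra.

For a ring $B$ with local units, $\mathcal V(B)$ is the monoid of isomorphism classes of finitely generated projective unital modules. Equivalently, it consists of the classes $\langle p\rangle$ of idempotent matrices, where $p\sim q$ if $p=xy$ and $q=yx$ for some matrices $x,y$. Hence $\mathcal V$ takes directed unions to direct limits. For a matricial algebra, it is the free commutative monoid on the classes of minimal idempotents, one from each simple factor.

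Write $\mathcal V^{\rm gr}(A)$ for the graded analogue and $K_0^{\rm gr}(A)$ for its group completion. An *order-ideal* is a submonoid $O$ such that $x+y\in O$ implies $x,y\in O$. A *graded ordered ideal* of $K_0^{\rm gr}(A)$ is a shift-invariant subgroup whose positive part generates it and is an order-ideal.

The correspondence (2) preserves submodules and surjections, hence finite generation and projectivity. Therefore
$$\mathcal V^{\rm gr}(A)=\mathcal V(\widehat A),\qquad [(Aq)(\alpha^{-1})]=\langle[q]_{\alpha,\alpha}\rangle\quad(q=q^2\in A_\varepsilon).\tag{3}$$
The shift by $\sigma$ acts through $(S^\sigma)^{-1}$.

**Proposition 2.** *Let $A$ be a graded $K$-algebra with graded local units such that $\widehat A$ is locally matricial. Then:*

1. *$A$ is graded von Neumann regular;*
2. *$\mathcal V^{\rm gr}(A)$ is cancellative;*
3. *the graded ideals of $A$ and the graded ordered ideals of $K_0^{\rm gr}(A)$ form isomorphic lattices.*

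*Proof.* We apply the classical arguments for locally matricial algebras (compare [Go, Chapter 15]). Let $C$ range over the matricial subalgebras of $\widehat A$.

For $a\in A_\gamma$, put $x=[a]_{\gamma,\varepsilon}$ and solve $xyx=x$ in some $C$. The $(\varepsilon,\gamma)$ entry $b$ of $y$ satisfies $aba=a$. This proves the first claim. The second holds because $\mathcal V(\widehat A)=\varinjlim\mathcal V(C)$ is a direct limit of free commutative monoids.

For the third, an ideal of $\widehat A$ is the sum of its blocks, as one sees by multiplying by $[u]_{\alpha,\alpha}$ and $[u]_{\beta,\beta}$. It is invariant under all $S^\sigma$ exactly when its $(\alpha,\beta)$ block depends only on $\alpha\beta^{-1}$. So $I\mapsto\widehat I$ identifies graded ideals of $A$ with invariant ideals of $\widehat A$.

For an ideal $J$ of $\widehat A$, let $O(J)$ be the set of classes of idempotent matrices over $J$. If $p=xy$ and $q=yx$ are idempotent, then $q=ypx$. So having entries in $J$ depends only on the class, and $O(J)$ is an order-ideal. Each $J\cap C$ is a sum of simple factors, so $J$ is generated by idempotents. Hence $J\subseteq J'$ if and only if $O(J)\subseteq O(J')$.

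Given an order-ideal $O$, let $J_C$ be the sum of the factors of $C$ whose minimal idempotents have class in $O$. An idempotent matrix over $C$ has class in $O$ exactly when its entries lie in $J_C$. Applied to the identity of $J_C$, this gives $J_C\subseteq J_{C'}$ whenever $C\subseteq C'$. Thus $J=\bigcup J_C$ is an ideal with $O(J)=O$.

The bijection $J\mapsto O(J)$ respects shifts. Finally, cancellation embeds $\mathcal V^{\rm gr}(A)$ in $K_0^{\rm gr}(A)$. The maps $O\mapsto O-O$ and $P\mapsto P\cap\mathcal V^{\rm gr}(A)$ are then mutually inverse between invariant order-ideals and graded ordered ideals. ∎

**Corollary 3** (compare [AHLS, Theorem 6.4]). *Proposition 2 applies to the $\mathbb Z^k$-graded Kumjian–Pask algebra $A$ of a row-finite $k$-graph $\Lambda$ with no sources.*

*Proof.* This is the argument of [KP, Lemma 5.4] in matrix form. Write $|\mu|\in\mathbb N^k$ for the degree of a path. The algebra $A$ is spanned by the $\mu\nu^*$ with $s(\mu)=s(\nu)$.

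Fix $n\in\mathbb Z^k$. The elements $[\mu\nu^*]_{n+|\mu|,\,n+|\nu|}$ multiply as matrix units, because $\nu^*\eta=\delta_{\nu,\eta}s(\nu)$ when $|\nu|=|\eta|$. So their span $B_n$ is locally matricial. The relation $v=\sum_{\lambda\in v\Lambda^m}\lambda\lambda^*$ gives $B_n\subseteq B_{n-m}$ for $m\in\mathbb N^k$. Hence $\widehat A$ is the directed union of the $B_n$. ∎

Steinberg and van Wyk [SW] have since characterised graded regularity for all Steinberg algebras.

## 4. Leavitt path algebras of arbitrary graphs

Let $E$ be any directed graph. A vertex is *regular* if it emits a finite nonzero number of edges, and *singular* otherwise. The algebra $L=L_K(E)$ is generated by orthogonal idempotents $v\in E^0$ and elements $e=s(e)\,e\,r(e)$ and $e^*=r(e)\,e^*s(e)$ for $e\in E^1$, subject to
$$e^*f=\delta_{e,f}\,r(e),\qquad v=\sum_{s(e)=v}ee^*\quad(v\text{ regular}).$$
It is spanned by the monomials $\mu\nu^*$, where $\mu,\nu$ are paths with the same range. It is $\mathbb Z$-graded by $\deg\mu\nu^*=|\mu|-|\nu|$, and finite sums of distinct vertices are graded local units.

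For finite $Z\subseteq s^{-1}(v)$, define the idempotent
$$q_{v,Z}=v-\sum_{e\in Z}ee^* .$$

Let $X$ be the set of infinite paths together with the finite paths ending at a singular vertex. The algebra $L$ acts on the vector space $KX$ as follows:

- $v$ fixes the paths starting at $v$;
- $e$ prepends the edge $e$;
- $e^*$ deletes an initial edge $e$.

Each generator kills the paths to which its rule does not apply. The defining relations are immediate. Thus $q_{v,Z}$ projects onto the span of the paths in $X$ that start at $v$ and do not begin with an edge of $Z$. Every finite path extends to a path in $X$, so
$$q_{v,Z}=0\iff v\text{ is regular and }Z=s^{-1}(v).\tag{4}$$

### Matrix units

The idempotents $q_{v,Z}$ are a standard tool for analysing the core of a graph algebra; compare [RSY, §3]. Local matriciality for acyclic graphs is due to Abrams and Rangaswamy [AR]. We need the following explicit construction.

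Fix a finite subgraph $F$ and an integer $N\ge0$. For $v\in F^0$ put $F_v=F^1\cap s^{-1}(v)$ and
$$q(v,n)=q_{v,F_v}\quad(-N<n\le N),\qquad q(v,-N)=v.$$
Call $(n,\mu,\nu)$ *allowed* if $\mu,\nu$ are paths in $F$ with the same range, $n\ge-N$, and both $n+|\mu|$ and $n+|\nu|$ are at most $N$. Let $C_{F,N}$ be the span of the elements $[\mu\nu^*]_{n+|\mu|,\,n+|\nu|}$ over the finitely many allowed triples. These spaces increase with $(F,N)$ and exhaust $\widehat L$.

**Lemma 4.** *The space $C_{F,N}$ is a matricial algebra. The nonzero elements $[q(v,n)]_{n,n}$ are minimal idempotents, one in each simple factor.*

*Proof.* For an allowed triple with range $v$, put
$$t^n_{\mu,\nu}=[\mu\,q(v,n)\,\nu^*]_{n+|\mu|,\,n+|\nu|}.$$
For $n=-N$ this is the original spanning element. For $n>-N$ it is the original element minus those indexed by the allowed triples $(n-1,\mu e,\nu e)$ with $e\in F_v$. By induction on $n$, the $t^n_{\mu,\nu}$ span $C_{F,N}$.

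We claim that
$$t^n_{\mu,\nu}\,t^m_{\eta,\zeta}=\delta_{n,m}\,\delta_{\nu,\eta}\,t^n_{\mu,\zeta}.$$
By (1) we may assume $n+|\nu|=m+|\eta|$. If $n=m$, then $\nu^*\eta=\delta_{\nu,\eta}v$, which gives the claim. If $n>m$, then $\nu^*\eta$ is zero or a path beginning with an edge of $F_v$. Since $n>-N$, we get $q(v,n)\nu^*\eta=0$. The case $n<m$ is symmetric.

So each pair $(v,n)$ contributes either zero or a full matrix algebra, and different pairs contribute orthogonal algebras. Finally, $t^n_{v,v}=[q(v,n)]_{n,n}$. ∎

Proposition 2 now gives the lattice theorem at once. For finite graphs without sinks, that theorem is due to Hazrat [Ha].

**Theorem 5.** *For every graph $E$, the monoid $\mathcal V^{\rm gr}(L)$ is cancellative, and the lattice of graded ideals of $L$ is isomorphic to the lattice of graded ordered ideals of $K_0^{\rm gr}(L)$.* ∎

### The presentation of the monoid

Let $T$ be the commutative monoid with generators $x_{v,Z}(n)$, where $v\in E^0$, $Z\subseteq s^{-1}(v)$ is finite, and $n\in\mathbb Z$. Its relations are
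$$x_{v,Z}(n)=x_{v,Z\cup\{e\}}(n)+x_{r(e),\emptyset}(n-1)\qquad(e\in s^{-1}(v)\setminus Z),\tag{5}$$
together with $x_{v,s^{-1}(v)}(n)=0$ for regular $v$. Eliminating the generators with $v$ regular and $Z\neq\emptyset$ gives the presentation of $M_E^{\rm gr}$ in [AHLS, §5.3].

**Theorem 6.** *The assignment $x_{v,Z}(n)\mapsto[(Lq_{v,Z})(-n)]$ defines an isomorphism $T\cong\mathcal V^{\rm gr}(L)$.*

*Proof.* By (3), the image of $x_{v,Z}(n)$ is $\langle[q_{v,Z}]_{n,n}\rangle$. Relation (5) is respected because $q_{v,Z}=q_{v,Z\cup\{e\}}+ee^*$ is an orthogonal sum and
$$[ee^*]_{n,n}=[e]_{n,n-1}[e^*]_{n-1,n}\sim[r(e)]_{n-1,n-1}.$$
The other relation holds by (4). Lemma 4 gives surjectivity.

Suppose two sums of generators have the same image. Choose $(F,N)$ so large that $F$ contains all vertices and edges that occur, every index satisfies $|n|<N$, and the images already agree in $\mathcal V(C_{F,N})$.

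Apply (5) repeatedly, with $e\in F^1$ and $n>-N$. This rewrites both sums in terms of the $x_{v,F_v}(n)$ with $n>-N$ and the $x_{v,\emptyset}(-N)$. Each step is also valid in $\mathcal V(C_{F,N})$, since the displayed equivalence takes place in $C_{F,N}$.

These generators correspond to the idempotents $q(v,n)$. Those with $q(v,n)=0$ vanish in $T$, by (4). The others give a free basis of $\mathcal V(C_{F,N})$, by Lemma 4, so their coefficients in the two sums agree. Hence the sums are equal in $T$. ∎

### Admissible pairs

Theorem 5.11 of [AHLS] is stated in terms of admissible pairs. Passing to that form requires Tomforde's description of graded ideals [To], which also follows from Lemma 4.

A set $H\subseteq E^0$ is *hereditary* if $s(e)\in H$ implies $r(e)\in H$. Put
$$Z_v=\{e\in s^{-1}(v):r(e)\notin H\}.$$
The set $H$ is *saturated* if it contains every regular $v$ with $Z_v=\emptyset$. A *breaking vertex* is a singular vertex $v$ with $Z_v$ finite and nonempty.

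An *admissible pair* $(H,S)$ consists of a hereditary saturated set $H$ and a set $S$ of its breaking vertices. Write $(H,S)\le(H',S')$ if $H\subseteq H'$ and $S\subseteq H'\cup S'$.

**Theorem 7.** *The admissible pairs are order-isomorphic to the graded ideals of $L$, and hence to the graded ordered ideals of $K_0^{\rm gr}(L)$.*

*Proof.* For a graded ideal $I$, put $H=I\cap E^0$. It is hereditary because $r(e)=e^*s(e)e$, and saturated because $ee^*=e\,r(e)\,e^*$. Let $S$ be the set of breaking vertices $v$ with $q_{v,Z_v}\in I$. We claim that
$$q_{v,Z}\in I\iff Z\supseteq Z_v\ \text{ and }\ (v\text{ is regular or }v\in H\cup S).\tag{6}$$

If $q_{v,Z}\in I$, then $r(e)=e^*q_{v,Z}e\in I$ for all $e\in s^{-1}(v)\setminus Z$, so $Z\supseteq Z_v$. For any finite $Z\supseteq Z_v$ we have $q_{v,Z}\equiv q_{v,Z_v}\pmod I$. If $v$ is regular, this class is zero, as one sees by taking $Z=s^{-1}(v)$. If $v$ is singular, either $q_{v,Z_v}=v$ or $v$ is breaking. This proves (6).

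By Lemma 4, the idempotents $q_{v,Z}$ lying in $I$ determine every $\widehat I\cap C_{F,N}$. So $(H,S)$ determines $I$.

Conversely, given an admissible pair $(H,S)$, let $I$ be the graded ideal generated by $H$ and the $q_{v,Z_v}$ with $v\in S$. Let $W\subseteq X$ consist of the paths that avoid $H$ and do not end in $S$. Since $H$ is hereditary, $KW$ is a submodule. The generators of $I$ annihilate it.

From any $v\notin H$, follow edges avoiding $H$ for as long as possible. If the path stops at $w$, then $Z_w=\emptyset$, so $w$ is singular and not breaking. Either way the path lies in $W$, so $v\notin I$. If $v\notin S$ is breaking, then $q_{v,Z_v}$ fixes the length-zero path $v\in W$, so $q_{v,Z_v}\notin I$. Thus the pair of $I$ is $(H,S)$.

Finally, by (6), the generators of $I$ lie in the ideal of $(H',S')$ exactly when $(H,S)\le(H',S')$. ∎

## 5. Representations and annihilators

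Return to $A=A_R(\mathcal G)$, with $R\ne0$. For a nonempty invariant set $W\subseteq\mathcal G^{(0)}$, the free $R$-module $RW$ is an $A$-module [BCFS] under
$$a\cdot u=\sum_{d(x)=u}a(x)\,r(x).$$

The set $W$ is *$\Gamma$-aperiodic* if $c$ is trivial on the isotropy group of each point of $W$. A submodule $M$ is *basic* if $\lambda u\in M$, with $0\ne\lambda\in R$ and $u\in W$, implies $u\in M$. The module $RW$ is *(graded) basic simple* if it has no proper nonzero (graded) basic submodule.

**Theorem 8** ([AHLS, Theorem 7.5]). *The module $RW$ is basic simple exactly when $W$ is an orbit. It admits a grading exactly when $W$ is $\Gamma$-aperiodic. For any grading, all basic submodules are graded. Hence $RW$ is graded basic simple exactly when it is graded and basic simple, that is, when $W$ is a $\Gamma$-aperiodic orbit.*

*Proof.* We localise at a unit, as in the restriction functors of [St] and [NN]. Let $m(u)$ be the coefficient of $u$ in $m\in RW$. For every sufficiently small compact open neighbourhood $V\subseteq\mathcal G^{(0)}$ of $u$,
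$$1_V\,m=m(u)\,u.\tag{7}$$
So the basic submodules are exactly the $RW'$ with $W'\subseteq W$ invariant. This proves the first assertion.

Suppose $RW$ is graded. If $m\in Ru$, each such $1_V$ fixes $m$. Since $1_V$ has degree $\varepsilon$, it fixes every homogeneous component of $m$. By (7), these components lie in $Ru$. Thus $Ru$ is a graded subgroup, and every $RW'$ is graded.

Choose a nonzero homogeneous $m\in Ru$. If $x$ is an isotropy arrow at $u$, take a compact open bisection $U$ with $x\in U\subseteq\mathcal G_{c(x)}$. Then $1_Um=m$, which forces $c(x)=\varepsilon$.

Conversely, if $W$ is $\Gamma$-aperiodic, choose a base point $u$ in each orbit. Give $r(x)$ degree $c(x)$ whenever $d(x)=u$. This is well defined by aperiodicity, and it is a module grading because $c$ is a cocycle. ∎

The closure $D$ of $W$ is invariant, since $r(d^{-1}(V))$ is open whenever $V$ is open. Put
$$\mathcal K=\mathcal G_\varepsilon\cap d^{-1}(D),\qquad I_D=\{a\in A: a=0\text{ on }d^{-1}(D)\}=A_R(\mathcal G|_{\mathcal G^{(0)}\setminus D}).$$
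The groupoid $\mathcal K$ is *effective* if the interior in $\mathcal K$ of its isotropy is its unit space $D$.

**Theorem 9** ([AHLS, Theorem 7.11]). *If $W$ is $\Gamma$-aperiodic, then $\operatorname{Ann}_A(RW)=I_D$ if and only if $\mathcal K$ is effective.*

*Proof.* The formula for the action gives $I_D\subseteq\operatorname{Ann}_A(RW)$.

Suppose $\mathcal K$ is not effective. Since $\mathcal G^{(0)}$ is clopen, there is a compact open bisection $U\subseteq\mathcal G_\varepsilon\setminus\mathcal G^{(0)}$ such that $U\cap\mathcal K$ is nonempty and consists of isotropy. Then $1_U-1_{d(U)}$ annihilates $RW$ but does not lie in $I_D$.

Suppose $\mathcal K$ is effective, and that some $a\in\operatorname{Ann}_A(RW)$ has $a(x)\ne0$ with $d(x)\in D$. Replace $a$ by $1_{U^{-1}}a$, for a compact open bisection $U$ containing $x$. Then the relatively open set $V=\{u\in D:a(u)\ne0\}$ is nonempty.

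The set
$$Y=\{y\in\mathcal K\setminus D:\ d(y)=r(y),\ a(y)\ne0\}$$
is compact, and has empty interior in $\mathcal K$ by effectiveness. Cover it by finitely many compact open bisections of $\mathcal K$. On each of them $d$ is a homeomorphism onto an open subset of $D$. So $d(Y)$ is a finite union of closed nowhere dense subsets of $D$.

Since $W$ is dense in $D$, there is a point $u\in (V\cap W)\setminus d(Y)$. By aperiodicity, all isotropy at $u$ lies in $\mathcal K$. The coefficient of $u$ in $a\cdot u$ is therefore
$$\sum_{d(y)=r(y)=u}a(y)=a(u)\ne0,$$
a contradiction. ∎
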